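\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Rx}{\mathrm{Rx}}
\newcommand{\Lreg}{\mathrm{LDoF}_{\mathrm{region}}}
\newcommand{\Lsum}{\mathrm{LDoF}_{\mathrm{sum}}}

\begin{document}

\title{MISO Broadcast Channel with Hybrid CSIT:\\ A Short Proof of the Linear DoF Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the multiple-input single-output broadcast channel (MISO BC) in which the transmitter learns the channel of each receiver instantaneously, with delay, or never. Lashgari, Tandon and Avestimehr determined its linear degrees-of-freedom region for three users, and gave an outer bound for $k$ users. We give a short, self-contained proof of both theorems. The central tool of the original converse, the Interference Decomposition Bound, turns out to be unnecessary. Every inequality that depends on delayed feedback comes from repeating one step: pool the observations of several receivers, and remove a message that the pool can decode. Keeping the added receiver in the pool gives the weights $1,\frac12,\frac13,\ldots$, and releasing it gives the weights $1,\frac12,\frac14,\ldots$. The converse uses only the rank--nullity theorem and the fact that a generic matrix has maximal rank. For four users it also yields an inequality that the original outer bound does not imply.
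\end{abstract}

\section{Introduction}

How well a multi-antenna transmitter can separate its users depends on the channel state information at the transmitter (CSIT). Feedback links differ in speed, so one user's channel may be known instantaneously ($P$), another's only after it has changed ($D$), and a third's not at all ($N$). This is called \emph{hybrid} CSIT.

Maddah-Ali and Tse \cite{MAT} found the degrees of freedom (DoF) of the MISO BC when all users are in state $D$. The two-user hybrid cases were settled in \cite{MJS,TMTPS,TJSP,DJ}. For three users, the outer bounds of \cite{MV,RHC} and the schemes of \cite{ATS} placed the sum-DoF between $\frac94$ and $\frac73$ for $PPD$, and between $\frac95$ and $\frac{17}9$ for $PDD$. Lashgari, Tandon and Avestimehr \cite{LTA} closed these gaps for linear schemes. They characterized the linear DoF (LDoF) region of all $27$ three-user configurations and extended the outer bound to $k$ users. We know of no other proof of their result.

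The converse in \cite{LTA} has three ingredients: an Interference Decomposition Bound, a rank ratio inequality, and a Least Alignment Lemma. The first is responsible for the improvement over \cite{MV,RHC}. It is proved by introducing two random sets of time slots and estimating the size of one of them from both sides. The ingredients, their auxiliary statements and the case analysis occupy seven appendices.

Our main observation is that the first ingredient can be dropped. The converses in \cite{MAT,MV,RHC} pool the observations of a growing set of receivers, which produces the weights $1,\frac12,\frac13,\ldots$. However, the pool does not have to grow. One can lend a delayed receiver the observations of another receiver at the cost of a factor $2$, remove that receiver's message, and then take the observations back. Repeating this produces the weights $1,\frac12,\frac14,\ldots$ of \cite{LTA}. Both families of inequalities thus come from a single step, inequality (\ref{step}) below, with no separate treatment of the individual configurations.

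The other two ingredients are known, and we prove them together in a few lines from the maximality of generic rank. For achievability we give every scheme, and show explicitly how to time-share them to reach any point of the region. The two non-trivial corner points of $PDD$ with all users active come from one three-slot block. No result from the literature on this channel is assumed.

{\bf Notation.} Calligraphic letters denote sets, and $[k]=\{1,\ldots,k\}$. We omit the braces around explicitly listed sets of users when no confusion can arise. Relations between random ranks hold almost surely (a.s.).

\section{System Model}

We use the model of \cite{LTA}. A transmitter with $m\ge k$ antennas serves single-antenna receivers $\Rx_1,\ldots,\Rx_k$. In slot $t$ it sends $\vec x(t)\in\mathbb C^m$, and $\Rx_j$ observes $\vec g_j(t)\vec x(t)$ plus noise. The entries of the row vectors $\vec g_j(t)$ are i.i.d.\ over antennas, users and slots, with a continuous distribution. (We only use that they are independent and have no atoms.) The users are partitioned into sets $\cP,\cD,\cN$. In slot $t$ the transmitter knows the channels of $\cP$ up to slot $t$, the channels of $\cD$ up to slot $t-1$, and no channel of $\cN$.

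A linear scheme of length $n$ carries a vector $\vec x_j$ of $m_j=m_j(n)$ symbols for each user $j$, and sends
\[
\vec x(t)=V(t)\,[\vec x_1;\ldots;\vec x_k],\qquad V(t)=[V_1(t)\ \cdots\ V_k(t)],
\]
where $V_j(t)\in\mathbb C^{m\times m_j}$ is a function of what the transmitter knows in slot $t$. We say that $\Rx_j$ \emph{receives the row} $\vec g_j(t)V(t)$, and we write $m_{\cS}=\sum_{j\in\cS}m_j$.

\begin{definition}
For $\cA,\cS\subseteq[k]$, let $r(\cA\,|\,\cS)$ be the rank of all rows received by the users in $\cA$ in the $n$ slots, after the columns belonging to the users in $\cS$ have been deleted.
\end{definition}

Thus $\cA$ is a pool of receivers and $\cS$ is a set of removed messages. Clearly $r(\cA\,|\,\cS)$ is non-decreasing in $\cA$, and $r(j\,|\,\cS)\le n$.

\begin{definition}
A scheme is \emph{decodable} if, a.s., for every $j$,
\begin{equation}\label{decode}
r(j\,|\,\emptyset)-r(j\,|\,j)=r(j\,|\,[k]\setminus j)=m_j .
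\end{equation}
A tuple $(d_1,\ldots,d_k)$ is \emph{linearly achievable} if there are decodable schemes of all lengths $n$ with $m_j(n)/n\to d_j$. The closure of the set of such tuples is $\Lreg$, and the maximum of $\sum_j d_j$ over it is $\Lsum$.
\end{definition}

By rank--nullity, $r(j\,|\,\emptyset)-r(j\,|\,j)$ is the dimension of the space of vectors in the row space of $\Rx_j$ that vanish outside the columns of user $j$. Hence (\ref{decode}) is equivalent to the following condition:
\begin{equation}\label{unit}
\text{the row space of $\Rx_j$ contains the unit row of each of its $m_j$ symbols.}
\end{equation}
Rescaling $V(t)$ changes no rank, so a power constraint plays no role.

\section{3-User MISO Broadcast Channel with Hybrid CSIT}

We state the inequalities with a general $k$, so that they can be reused in Section \ref{sec:k}.

\begin{theorem}[{\cite[Theorem 1]{LTA}}]\label{thm3}
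Let $k=3$. For every partition $\cP,\cD,\cN$ of the users, $\Lreg$ is the set of all $(d_1,\ldots,d_k)\in[0,1]^k$ such that
\begin{align}
\sum_{j\in\cN}d_j+d_i+\sum_{s=1}^{|\cP|+|\cD|-1}\frac{d_{\pi(s)}}{2^s}&\le1
&&\text{for all $i\in\cD$ and all orderings $\pi$ of $(\cP\cup\cD)\setminus i$,}\label{geo}\\
\sum_{j\in\cN}d_j+\sum_{s=1}^{|\cD|}\frac{d_{\pi(s)}}{s}+\sum_{j\in\cP}\frac{d_j}{k}&\le1
&&\text{for all orderings $\pi$ of $\cD$,}\label{har}\\
\sum_{j\in\cN}d_j+d_i&\le1
&&\text{for all $i\in\cP\cup\cD$.}\label{one}
\end{align}
Equivalently, it is the set of all $d\ge0$ with $\tau(d)\le1$, where $\tau$ and $\Lsum$ are given in Table \ref{tab}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
CSIT states & Labeling & $\tau(d)$ & $\Lsum$\\ \hline\hline
$PPP$ & & $\max(d_1,d_2,d_3)$ & $3$\\ \hline
$PPD$ & $d_1\ge d_2$ & $\max\left(d_1,\ \frac{d_1}2+\frac{d_2}4+d_3\right)$ & $9/4$\\ \hline
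$PDD$ & $d_2\le d_3$ & $\max\left(d_1,\ \frac{d_1}2+\frac{d_2}4+d_3,\ \frac{d_1}3+\frac{d_2}2+d_3\right)$ & $9/5$\\ \hline
$DDD$ & $d_1\le d_2\le d_3$ & $\frac{d_1}3+\frac{d_2}2+d_3$ & $18/11$\\ \hline
$PPN$ & & $\max(d_1,d_2)+d_3$ & $2$\\ \hline
$PDN$ & & $\max\left(d_1,\ \frac{d_1}2+d_2\right)+d_3$ & $3/2$\\ \hline
$DDN$ & $d_1\le d_2$ & $\frac{d_1}2+d_2+d_3$ & $4/3$\\ \hline
$PNN$, $DNN$, $NNN$ & & $d_1+d_2+d_3$ & $1$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The three-user regions. Users in the same state are first relabeled as in the second column.}
\label{tab}
\end{table}

\subsection{Proof of Converse for Theorem \ref{thm3}}\label{sec:conv}

Fix a decodable scheme. We need two lemmas, both valid for every $k$. The first removes messages.

\begin{lemma}\label{peel}
{\bf (Message Removal)} If $\cB\subseteq\cA$ and $\cB\cap\cS=\emptyset$, then
\[
r(\cA\,|\,\cS)=m_{\cB}+r(\cA\,|\,\cS\cup\cB).
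\]
\end{lemma}

\begin{proof}
By (\ref{unit}), the row space on the left contains the unit rows of all $m_{\cB}$ columns of $\cB$. Deleting these columns therefore lowers its dimension by exactly $m_{\cB}$.
\end{proof}

The second lemma changes the pool. Its short proof is in Appendix \ref{app:generic}.

\begin{lemma}\label{generic}
{\bf (Rank Comparison)} Let $\cS\subseteq[k]$.
\begin{enumerate}
\item[(a)] If $j\in\cN$, then $r(i\,|\,\cS)\le r(j\,|\,\cS)$ for every $i\in[k]$.
\item[(b)] If $\emptyset\ne\cA\subseteq\cD$ and $\cA\subseteq\cC\subseteq[k]$, then $r(\cC\,|\,\cS)/|\cC|\le r(\cA\,|\,\cS)/|\cA|$.
\end{enumerate}
\end{lemma}

\begin{remark}
Part (a) is the Least Alignment Lemma of \cite{LA,LTA}, and our proof is a condensed form of the argument with minors in \cite{LTA}. Part (b) is a common form of Lemma 6 and Claim 2 of \cite{LTA}. Comparing ranks slot by slot goes back to \cite{LAS}. See \cite{KA} for a related bound with multi-antenna receivers, and \cite{RHC} for an entropy counterpart.
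\end{remark}

Let $\emptyset\ne\cA\subseteq\cD$, and let $\cB$ be disjoint from $\cA\cup\cS$. Lemma \ref{generic}(b) with $\cC=\cA\cup\cB$, followed by Lemma \ref{peel}, gives the basic step:
\begin{equation}\label{step}
\frac{r(\cA\,|\,\cS)}{|\cA|}\ \ge\ \frac{m_{\cB}+r(\cA\cup\cB\,|\,\cS\cup\cB)}{|\cA|+|\cB|}.
\end{equation}
Now take $\cA=\{i\}$ and $\cB=\{\ell\}$, and release $\Rx_\ell$ from the pool on the right. This can only lower the rank, so
\begin{equation}\label{half}
r(i\,|\,\cS)\ \ge\ \tfrac12 m_\ell+\tfrac12\, r(i\,|\,\cS\cup\ell)\qquad (i\in\cD,\ \ell\notin\cS\cup i).
\end{equation}

As an illustration, consider the inequality that closes the gaps for $PPD$ and $PDD$. If $3\in\cD$, then Lemma \ref{peel} and two applications of (\ref{half}) give
\[
n\ \ge\ m_3+r(3\,|\,3)\ \ge\ m_3+\tfrac12m_1+\tfrac12\,r(3\,|\,1,3)\ \ge\ m_3+\tfrac12m_1+\tfrac14m_2 .
\]
The complete list (\ref{geo})--(\ref{one}) is no harder to obtain for general $k$ than for $k=3$, so we derive it once, in Section \ref{sec:k}.

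\begin{remark}
We do not need the Interference Decomposition Bound \cite[Lemma 5]{LTA}, but it follows in the same way. In our notation it reads
\[
r(\ell\,|\,\cS)-r(\ell\,|\,\cS\cup\ell)+r(i\,|\,\cS\cup\ell)\le2\,r(i\,|\,\cS)\qquad (i\in\cD,\ \ell\notin\cS\cup i).
\]
By rank--nullity, the difference of the first two terms can only grow when $\Rx_i$ joins the pool. The left side is therefore at most $r(i,\ell\,|\,\cS)$, and Lemma \ref{generic}(b) applies.
\end{remark}

\subsection{Proof of Achievability for Theorem \ref{thm3}}\label{sec:ach}

Each entry $\tau(d)$ of Table \ref{tab} is a maximum of left sides of (\ref{geo})--(\ref{one}). It is therefore enough to achieve every $d\ge0$ with $\tau(d)\le1$. Together with the converse, this also shows that the two descriptions of the region agree.

\subsubsection{Transmission in one slot}
A \emph{form} is a linear combination of the symbols. A receiver \emph{knows} the forms in its row space, and by (\ref{unit}) it has to know its own symbols. Suppose that $p$ receivers in state $P$ take part in a slot. Use three antennas, and let $H$ be the $3\times3$ identity matrix with its first $p$ rows replaced by the channels of these receivers. We write
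\[
\langle u_1,\ldots,u_p\mid u_{p+1},\ldots,u_3\rangle
\]
for the transmission of $H^{-1}[u_1;u_2;u_3]$, omitting trailing zero forms, and omitting the bar if $p=0$. The $s$-th participating $P$ receiver obtains exactly $u_s$. Any other receiver $j$ obtains the combination of $u_1,u_2,u_3$ with coefficient row $\vec g_jH^{-1}$. By the fact on polynomials in Appendix \ref{app:generic}, a.s.\ $H$ is invertible and all minors of the matrix of these coefficient rows are non-zero. This justifies every elimination below. After the slot, the transmitter knows the forms obtained by the $D$ receivers.

\subsubsection{Basic schemes}
One slot delivers a symbol to any single receiver, or to all $P$ receivers at once. Write $(m_1,m_2,\ldots)_n$ for a decodable scheme of length $n$. We also use
\[
\begin{array}{lll}
PD:\ (2,1)_2, & DD:\ (2,2)_3, & PDD:\ (3,2,2)_4,\\[2pt]
PPD:\ (4,4,1)_4,\qquad & DDD:\ (6,6,6)_{11},\qquad & PDD:\ (15,6,6)_{15}.
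\end{array}
\]
The four schemes in the first two columns are given in Appendix \ref{app:schemes}. The two $PDD$ points were first achieved in \cite{LTA} and \cite{ATS}, respectively. We obtain both from the following block of \cite{ATS}, in which $a$, $b$, $c$ denote symbols of users $1$, $2$, $3$:
\[
\langle a_1\mid a_2,a_3\rangle,\qquad\langle A_2\mid b_1,b_2\rangle,\qquad\langle A_3\mid c_1,c_2\rangle .
\]
Here $A_j$ is the form obtained by $\Rx_j$ in the first slot, so $\Rx_1$ decodes from $a_1,A_2,A_3$. Receiver $2$ only lacks the form obtained by $\Rx_3$ in the second slot, and $\Rx_3$ only lacks the form obtained by $\Rx_2$ in the third. It remains to give the sum $w$ of these two forms to both of them. Sending $\langle w\rangle$, as in \cite{LTA}, yields $(3,2,2)_4$.

Alternatively, run the block three times, leaving $w_1,w_2,w_3$. We deliver these in six slots, along with six new symbols for $\Rx_1$:
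\[
\langle a_1\mid a_2,a_3\rangle,\quad\langle a_1'\mid a_2',a_3'\rangle,\quad
\langle A_2\mid A_2'+w_1\rangle,\quad\langle A_3\mid A_3'+w_1\rangle,\quad
\langle F_2\mid w_2\rangle,\quad\langle F_3\mid w_3\rangle .
\]
Here $A_j,A_j'$ are the forms obtained by $\Rx_j$ in the first two slots. Receiver $2$ learns $w_1$ in the third slot, and $\Rx_3$ learns it in the fourth. After canceling $w_1$, $\Rx_3$ gets a form $F_2=A_2'+\alpha A_2$ from the third slot, and $\Rx_2$ gets a form $F_3=A_3'+\beta A_3$ from the fourth. Now both know $F_2$ and $F_3$, so both learn $w_2$ and $w_3$. Receiver $1$ decodes from $a_1,a_1',A_2,A_3,F_2,F_3$. This yields $(15,6,6)_{15}$.

\subsubsection{Time sharing}
A combination of schemes of lengths $n_s$ with weights $\lambda_s\ge0$ takes \emph{time} $\sum_s\lambda_sn_s$. If it delivers at least $d$ in time at most $1$, then $d$ is achievable: run scheme $s$ exactly $\lfloor\lambda_sn\rfloor$ times, and set surplus symbols to zero. We now deliver any $d\ge0$ in time at most $\tau(d)$, with the labeling of Table \ref{tab}. The case $PPP$ is immediate.

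\emph{$DDD$.} The combination $\frac{d_1}6(6,6,6)+\frac{d_2-d_1}2(0,2,2)+(d_3-d_2)(0,0,1)$ delivers $d$ in time $\frac{d_1}3+\frac{d_2}2+d_3$.

\emph{$PPD$.} The combination $\frac{d_2}4(4,4,1)+\frac{d_1-d_2}2(2,0,1)$ delivers $(d_1,d_2,\frac{d_1}2-\frac{d_2}4)$ in time $d_1$. Serving any remainder of $d_3$ alone brings the time to $\tau(d)$.

\emph{$PDD$.} Each of the following combinations delivers $d_2$ to user $2$ and $d_3$ to user $3$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
\text{combination}&\text{delivered to user 1}&\text{time}\\ \hline
\frac{d_2}2(0,2,2)+(d_3-d_2)(0,0,1)&0&\frac{d_2}2+d_3\\
\frac{d_2}2(3,2,2)+(d_3-d_2)(0,0,1)&\frac{3d_2}2&d_2+d_3\\
\frac{d_2}6(15,6,6)+(d_3-d_2)(2,0,1)&\frac{d_2}2+2d_3&\frac{d_2}2+2d_3
\end{array}
\]
If $d_1$ lies between the first two entries of the middle column, interpolation takes time $\frac{d_1}3+\frac{d_2}2+d_3$. If it lies between the last two, interpolation takes time $\frac{d_1}2+\frac{d_2}4+d_3$. If it is larger, we serve the remainder of $d_1$ alone, and the time is $d_1$.

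\emph{$\cN\ne\emptyset$.} A pair $PP$ is served by zero-forcing, a pair $PD$ by $\frac{d_1}2(2,1)$, and a pair $DD$ by $\frac{d_1}2(2,2)$. Whatever remains is served one user at a time. The total time is $\tau(d)$.

Since the whole region is obtained by time sharing, $\Lsum$ is the largest number of symbols per slot among the schemes used. This gives the last column of Table \ref{tab}.

\section{$k$-User MISO BC with Hybrid CSIT}\label{sec:k}

The case $k=3$ of the next theorem completes the proof of Theorem \ref{thm3}.

\begin{theorem}[{\cite[Theorem 2]{LTA}}]\label{thmk}
For every $k$ and every partition $\cP,\cD,\cN$ of $[k]$, each point of $\Lreg$ lies in $[0,1]^k$ and satisfies (\ref{geo})--(\ref{one}).
\end{theorem}

It suffices to prove the inequalities for a fixed decodable scheme, with $m_j/n$ in place of $d_j$. The bound $m_j\le n$ is clear from (\ref{decode}).

\subsection{Proof of Bound (\ref{one})}

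For every $\cS\subseteq\cN$ and every $i\in[k]$,
\begin{equation}\label{noCSIT}
r(i\,|\,\cS)\le n-m_{\cS}.
\end{equation}
This is trivial for $\cS=\emptyset$. It follows in general by induction, since for $j\in\cN\setminus\cS$, Lemmas \ref{generic}(a) and \ref{peel} give $r(i\,|\,\cS\cup j)\le r(j\,|\,\cS\cup j)=r(j\,|\,\cS)-m_j$. Taking $\cS=\cN$ and removing message $i$ by Lemma \ref{peel}, we get
\begin{equation}\label{start}
m_{\cN}+m_i+r(i\,|\,\cN\cup i)\le n\qquad(i\in\cP\cup\cD).
\end{equation}
Ranks are non-negative, so (\ref{one}) follows. The other two bounds come from better estimates of the rank in (\ref{start}).

\subsection{Proof of Bound (\ref{geo})}

Here each added receiver is released. Applying (\ref{half}) with $\ell=\pi(1),\pi(2),\ldots$ in turn gives
\[
r(i\,|\,\cN\cup i)\ge\sum_{s=1}^{|\cP|+|\cD|-1}\frac{m_{\pi(s)}}{2^s}.
\]
Together with (\ref{start}), this is (\ref{geo}).

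\subsection{Proof of Bound (\ref{har})}

Here each added receiver is kept. Suppose that $\cD\neq\emptyset$. Put $\cA_s=\{\pi(1),\ldots,\pi(s)\}$ and $\rho_s=r(\cA_s\,|\,\cN\cup\cA_s)/s$. Applying (\ref{step}) with $\cB=\{\pi(s+1)\}$ for $s<|\cD|$, and with $\cB=\cP$ for $s=|\cD|$, gives
\[
\rho_s\ge\frac{m_{\pi(s+1)}}{s+1}+\rho_{s+1},\qquad\qquad
\rho_{|\cD|}\ge\frac{m_{\cP}}{|\cD|+|\cP|}\ge\frac{m_{\cP}}k .
\]
Since $\rho_1$ is the rank in (\ref{start}) for $i=\pi(1)$, we obtain (\ref{har}). If $\cD=\emptyset$, then (\ref{har}) follows from (\ref{one}), or from (\ref{noCSIT}) when $\cP$ is empty too. This proves Theorem \ref{thmk}.

\begin{remark}
Releasing some receivers and keeping others gives further bounds. For $PPDD$, start from (\ref{start}) with $i=4$. Add and release $\Rx_1$, add and keep $\Rx_3$, and finally add $\Rx_2$. The result is
\[
d_4+\frac{d_1}2+\frac{d_3}4+\frac{d_2}6\le1 .
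\]
The point $(1,\frac4{11},\frac4{11},\frac4{11})$ satisfies (\ref{geo})--(\ref{one}), but makes the left side equal to $\frac{67}{66}$. Hence the outer bound of Theorem \ref{thmk} is not tight for $k=4$.
\end{remark}

\section{Conclusion}

We have reproved the three-user LDoF region and the $k$-user outer bound of \cite{LTA}. The geometric weights in (\ref{geo}) and the harmonic weights in (\ref{har}) both come from (\ref{step}), and differ only in whether an added receiver stays in the pool. We do not know whether the inequalities obtained from (\ref{start}) and (\ref{step}) in all possible ways describe $\Lreg$ for $k\ge4$.

\appendices

\section{Proof of the Rank Comparison Lemma (Lemma \ref{generic})}\label{app:generic}

A non-zero polynomial in independent atomless random variables is a.s.\ non-zero. This follows by induction on the number of variables, because a non-zero polynomial in one variable has finitely many roots. Apply this to a largest minor that does not vanish identically. It shows that \emph{a matrix whose entries are polynomials in such variables a.s.\ has the largest rank that any values of the variables can give it.}

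Throughout the proof, the columns of $\cS$ are deleted from every $V(t)$.

(a) Let $i\neq j$, and condition on the channels of all receivers other than $\Rx_j$. This fixes every $V(t)$. The rank of the rows $\vec g_j(t)V(t)$, $t\le n$, is then a.s.\ maximal over all values of $\vec g_j(1),\ldots,\vec g_j(n)$. One such choice of values is $\vec g_i(1),\ldots,\vec g_i(n)$.

(b) Fix a slot $t$. For a pool $\cB$, let $\cY_{\cB}$ be the span of the rows it received before slot $t$. Let $u_{\cB}$ be the rank of the rows of $V(t)$ modulo $\cY_{\cB}$, and let $\Delta_{\cB}$ be the increase in the pool's rank in slot $t$. The pool receives $|\cB|$ combinations of the rows of $V(t)$. So, with $V(t)$ fixed, the largest value of $\Delta_{\cB}$ over all choices of these combinations is $\min(|\cB|,u_{\cB})$.

Since $\cA\subseteq\cD$, the channels of $\cA$ in slot $t$ are independent of the pair $(V(t),\cY_{\cA})$. The pool $\cA$ therefore attains its maximum a.s. Moreover $u_{\cC}\le u_{\cA}$, because $\cY_{\cC}\supseteq\cY_{\cA}$. Hence
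\[
\frac{\Delta_{\cC}}{|\cC|}\le\min\Big(1,\frac{u_{\cC}}{|\cC|}\Big)\le\min\Big(1,\frac{u_{\cA}}{|\cA|}\Big)=\frac{\Delta_{\cA}}{|\cA|}.
\]
Summing over $t$ completes the proof. \hfill$\square$

\section{The Remaining Basic Schemes}\label{app:schemes}

These four DoF points are known, and are quoted from the literature in \cite{LTA}. We verify them in the notation of Section \ref{sec:ach}. The $DD$ and $DDD$ schemes are those of \cite{MAT}. The $PD$ and $PPD$ schemes are variants of those in \cite{MJS,TMTPS} and \cite{ATS}, with the symbol of the delayed user sent last. The two-user schemes need no CSIT from the third user.

\emph{$PD$, $(2,1)_2$.} Send $\langle a_1\mid a_2\rangle$, and then $\langle A\mid b\rangle$, where $A$ is the form obtained by $\Rx_2$ in the first slot. Receiver $1$ decodes from $a_1,A$, and $\Rx_2$ cancels $A$.

\emph{$PPD$, $(4,4,1)_4$.} Send
\[
\langle a_1,b_1\mid a_2+b_2\rangle,\qquad\langle A,b_3\mid b_4\rangle,\qquad\langle a_3,B\mid a_4\rangle,\qquad\langle A'-A,\,B'-B\mid c\rangle .
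\]
Here $A,B,A',B'$ are the forms in $(a_1,a_2)$, $(b_1,b_2)$, $(a_3,a_4)$, $(b_3,b_4)$, respectively, for which $\Rx_3$ obtains $A+B$ in the first slot and non-zero multiples of $A+B'$ and $A'+B$ in the next two. Thus $\Rx_3$ knows $A'-A$ and $B'-B$, and it learns $c$. Receiver $1$ decodes from $a_1,A,a_3,A'-A$, and $\Rx_2$ decodes from $b_1,b_3,B,B'-B$.

\emph{$DD$, $(2,2)_3$.} Send $\langle a_1,a_2\rangle$ and $\langle b_1,b_2\rangle$. Each receiver only lacks the form in its own symbols that the other one obtained. Send the sum of these two forms.

\emph{$DDD$, $(6,6,6)_{11}$.} For each $i$, send three symbols of user $i$ in one slot, and let $L_{ij}$ be the form obtained by $\Rx_j$. All users can decode once each pair $\{i,j\}$ knows $w_{ij}=L_{ij}+L_{ji}$. Doing this twice takes six slots and leaves two forms $w_{ij},w_{ij}'$ for each pair. Send $\langle w_{ij},w_{ij}'\rangle$ for each of the three pairs, and let $z_\ell$ be the form obtained by the receiver $\ell\notin\{i,j\}$. Given $z_\ell$, both $\Rx_i$ and $\Rx_j$ recover $w_{ij}$ and $w_{ij}'$. Finally, the two slots $\langle z_1+z_2\rangle$ and $\langle z_2+z_3\rangle$ make $z_1,z_2,z_3$ known to all three receivers.

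\end{document}
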